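\documentclass[reqno,11pt]{article}
\usepackage[a4paper,textwidth=425pt,textheight=664pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\aq}{\mathfrak{a}_{\mathfrak{q}}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\Ld}{\mathsf{L}}
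\newcommand{\Rd}{\mathsf{R}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\Vs}{\mathscr{V}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Exact support theorems for Radon transforms on reductive symmetric
spaces and real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Rt_P$ be the Radon transform on a reductive symmetric space $G/H$ attached
to a $\sigma\circ\theta$-stable parabolic subgroup $P$. We show that the radial
supports of a distribution $\mu$ and of $\Rt_P\mu$ have the same closure once the
cone spanned by the roots of $P$ is added to both. The distribution has to decrease
rapidly in the directions opposite to this cone and is unrestricted elsewhere. This
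removes convexity, compactness and integrability from Kuit's support theorem and
makes it an equivalence.

For compactly supported distributions we prove a local support theorem for the
horospherical transform, in which no invariance under a compact group is assumed.
It holds on all quasi-affine real spherical spaces. An example on
$\mathrm{SL}(2,\R)$ shows that the local theorem fails for rapidly decreasing
functions.

The proofs make no use of the Fourier transform. They rest on a first order system
of differential equations for the moments of a function along horospheres.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Consider a compactly supported smooth function on a Riemannian symmetric space of
the noncompact type. If it integrates to zero over every horosphere that avoids a
given closed ball, then it vanishes outside that ball. This is Helgason's support
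theorem \cite[Lemma 8.1]{Hel73}.

Kuit \cite{Kuit} extended it to a reductive symmetric space $X=G/H$, with involution
$\sigma$ and a commuting Cartan involution $\theta$. Let $P=LN$ be a
$\sigma\circ\theta$-stable parabolic subgroup and put $\Xi_P=G/(L\cap H)N$. Denote
the origins of $X$ and $\Xi_P$ by $x_0$ and $\xi_P$. The point $\xi=g\xi_P$
represents the submanifold $E(\xi)=gNx_0$ of $X$, and the Radon transform is
\[
\Rt_P\phi(g\xi_P)=\int_N\phi(gnx_0)\,dn .
\]
For minimal $P$ it is called the horospherical transform. Let $K=G^\theta$, let
$\aq$ be the Cartan subspace of the polar decomposition of $X$, and let
$\Gamma_P\subseteq\aq$ be the cone spanned by the root vectors of $P$. For
$D\subseteq\aq$ write
\[
X(D)=K\exp(D)x_0,\qquad \Xi_P(D)=K\exp(D)\xi_P .
\]
Let $W_P$ and $W_G$ be the Weyl groups of $\aq$ in $L\cap K\cap H$ and in
$K\cap H$. The main theorem of \cite{Kuit} says that if $B\subseteq\aq$ is compact,
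convex and $W_P$-invariant, and $\mu$ lies in a space $\Vs_P(X)$ of distributions,
then
\[
\supp\Rt_P\mu\subseteq\Xi_P(B+\Gamma_P)\quad\Longrightarrow\quad
\supp\mu\subseteq X\Big(\bigcap_{w\in W_G}w(B+\Gamma_P)\Big).
\]
Its proof shifts the contour in the Fourier inversion formula of Van den Ban and
Schlichtkrull \cite{BS}. We know of no later improvement.

Our first result applies to a space $\Us_P(X)$ that contains $\Vs_P(X)$. It consists
of the distributions whose regularizations decrease rapidly on $X(B-\Gamma_P)$ for
every compact $B$. No growth condition is imposed elsewhere.

\begin{thmA}
Let $P$ be any $\sigma\circ\theta$-stable parabolic subgroup, let $D\subseteq\aq$ be
an open set with $D-\Gamma_P\subseteq D$, and let $\mu\in\Us_P(X)$. Then $\Rt_P\mu$
vanishes on $\Xi_P(D)$ if and only if $\mu$ vanishes on $X(D)$.
\end{thmA}

Kuit's theorem is one implication in the case where $D$ is the complement of
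$B+\Gamma_P$. To state Theorem A as a formula, let $s(\mu)$ be the set of $Y\in\aq$
for which $X(\{Y\})$ meets $\supp\mu$, and define $s(\Rt_P\mu)$ likewise. Then
\begin{equation}\tag{$*$}\label{eq:exact}
\overline{s(\Rt_P\mu)+\Gamma_P}=\overline{s(\mu)+\Gamma_P}
\qquad\big(\mu\in\Us_P(X)\big).
\end{equation}
The theorem of \cite{Kuit} applies only when the left-hand side lies in a translate
of $\Gamma_P$ by a compact set, and it compares only convex hulls. For minimal $P$ the
cone in \eqref{eq:exact} cannot be made smaller (Proposition \ref{prop:cone}).

The sets in Theorem A are $K$-invariant. Our second result has no such restriction,
and the space need not be symmetric. For $\Omega\subseteq\Xi_P$, let $E(\Omega)$ be
the union of the $E(\xi)$ with $\xi\in\Omega$. The notation for spherical spaces is
explained in Section \ref{sec:local}.

\begin{thmB}
Let $X$ be a reductive symmetric space or a quasi-affine real spherical space, and let
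$\Rt_P$ be its horospherical transform. Let $\Omega\subseteq\Xi_P$ be open with
$\Omega\exp(-\Gamma_P)\subseteq\Omega$, and let $\mu$ be a compactly supported
distribution on $X$. Then $\Rt_P\mu$ vanishes on $\Omega$ if and only if $\mu$ vanishes
on $E(\Omega)$.
\end{thmB}

In particular the horospherical transform of a single open orbit is injective on
compactly supported distributions. On a symmetric space, compact support may be replaced
by the hypotheses of Kuit's theorem (Corollary \ref{cor:combined}). The natural common
generalization of Theorems A and B would allow rapid decay together with arbitrary
$\Omega$. We show that it is false (Proposition \ref{prop:counter}).

Local support theorems are known in other settings. For hyperplanes in $\R^n$ there is
the theorem of Strichartz \cite{Str}. For real hyperbolic spaces see Lax and Phillips
\cite{LP} and Helgason \cite{Hel10}, and for asymptotically hyperbolic manifolds see Hora
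and S\'a Barreto \cite{HS}. Gonzalez and Quinto \cite{GQ} proved support theorems on
Riemannian symmetric spaces of higher rank, allowing real analytic weights. In the
Riemannian case Theorem B may overlap with their results. We have not found a support
theorem for general real spherical spaces in the literature.

From \cite{Str} we take the idea of proving that all polynomial moments along the
submanifolds vanish. The use of Holmgren's theorem in support problems goes back to Boman
and Quinto \cite{BQ}. Here the invariance of the Casimir element, used as in the
computation of radial components, gives a first order system for the moments. For
compactly supported functions, Holmgren's theorem applied to this system proves Theorem B.
A rapidly decreasing function is not determined by its moments, so Theorem A needs a further
step. For $K$-finite functions the system is symmetric hyperbolic. An energy estimate then
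shows that the vanishing of $\Rt_P\phi$ on $\Xi_P(D)$ is preserved when $\phi$ is
\emph{divided} by a certain positive polynomial, and the Stone--Weierstrass theorem
finishes the proof.

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:easy} we determine
the union of the $E(\xi)$ over $\Xi_P(D)$, and in Section \ref{sec:spaces} we extend the
Radon transform to $\Us_P(X)$. Theorems A and B are proved in Sections \ref{sec:main} and
\ref{sec:local}. Section \ref{sec:sharp} treats the sharpness of the hypotheses.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces and parabolic subgroups}
The setting is that of \cite[Section 1]{Kuit}, where the structure theory used below is
recalled. The group $G$ is of the Harish-Chandra class, and $H$ is an essentially
connected open subgroup of $G^\sigma$. The eigenspace decompositions for $\theta$ and
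$\sigma$ are $\fg=\fk\oplus\fp=\fh\oplus\fq$, and $\aq$ is maximal abelian in
$\fp\cap\fq$. We fix a symmetric bilinear form $\kappa$ on $\fg$, invariant under
$\Ad(G)$, $\sigma$ and $\theta$, such that $-\kappa(\cdot,\theta\,\cdot)$ is an inner
product. All norms are derived from this inner product. For a smooth function $\varphi$
on $G$ and $Z\in\fg$ we put
\[
\Ld_Z\varphi(g)=\tfrac{d}{dt}\big|_{0}\varphi(\exp(tZ)g),\qquad
\Rd_Z\varphi(g)=\tfrac{d}{dt}\big|_{0}\varphi(g\exp(tZ)).
\]
Thus $\Rd_Z\varphi(g)=\Ld_{\Ad(g)Z}\varphi(g)$.

Let $P=LN$ be a $\sigma\circ\theta$-stable parabolic subgroup containing $\exp\aq$, with
$L=P\cap\theta P$. Then $\sigma\fn=\theta\fn=:\bar\fn$. Let $\Sigma(P)$ be the set of roots
of $\aq$ in $\fn$. For $\gamma\in\aq^*$ define $H_\gamma\in\aq$ by
$\kappa(H_\gamma,\cdot)=\gamma$. We abbreviate
\[
\Rt=\Rt_P,\qquad \Gamma=\Gamma_P=\sum_{\alpha\in\Sigma(P)}\R_{\ge0}H_\alpha .
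\]
The character $\delta(l)=|\det\Ad(l)|_{\fn}|$ of $L$ is trivial on $L\cap K$ and on
$L\cap H$. We write $2\rho$ for its differential. Since $\rho(H_\alpha)>0$ for
$\alpha\in\Sigma(P)$, there is a $c>0$ with
\begin{equation}\label{eq:pointed}
\rho(Z)\ge c|Z|\qquad(Z\in\Gamma).
\end{equation}
In particular $(B+\Gamma)\cap(B'-\Gamma)$ is compact if $B$ and $B'$ are. The group $W_P$
preserves $\Gamma$ and $\rho$.

Every $g\in G$ can be written as $k\exp(Y)hn$ with $k\in K$, $Y\in\aq$, $h\in L\cap H$ and
$n\in N$, and $Y$ is unique up to $W_P$. For $P=G$ this is the polar decomposition of $X$.

Finally, put $\fs=\fl\cap\fp\cap\fq$. Let $K_+\subseteq L_+$ be the analytic subgroups with
Lie algebras $\fl\cap\fk\cap\fh$ and $(\fl\cap\fk\cap\fh)\oplus\fs$. Then $L_+$ is
reductive, $K_+$ is a compact subgroup of $K\cap H$, and $L_+=K_+\exp(\aq)K_+$.

\subsection{Radial functions}
For $\psi\in C^\infty(\aq)^{W_P}$ we define $\tilde\psi(k\exp(Y)hn)=\psi(Y)$. This is a
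function on $G$, and also on $\Xi_P$.

\begin{lemma}\label{lem:radial}
The function $\tilde\psi$ is smooth. For $Y\in\aq$ and $Z\in\fg$,
\begin{equation}\label{eq:radial}
\Ld_Z\tilde\psi(\exp Y)=\Rd_Z\tilde\psi(\exp Y)=\kappa(Z,\nabla\psi(Y)).
\end{equation}
Consequently $|\tilde\psi(\exp(Z)g)-\tilde\psi(g)|\le|Z|\sup|\nabla\psi|$ for all $g\in G$.
\end{lemma}

\begin{proof}
By the smooth Chevalley theorem \cite{Dad}, $\psi$ extends to a smooth $K_+$-invariant
function on $\fs$. By \cite{Mos}, the map $(k,Z,Z')\mapsto k\exp Z\exp Z'$ is a
diffeomorphism from $(L\cap K)\times\fs\times(\fl\cap\fp\cap\fh)$ onto $L$. In these
coordinates $\tilde\psi|_L$ is the extension of $\psi$, evaluated at $Z$. As
$K\times L\times N\to G$ is a surjective submersion, $\tilde\psi$ is smooth.

Let $a=\exp Y$ with $Y$ regular. Then $\fg=\fk+\aq+\Ad(a)(\fl\cap\fh+\fn)$. The first and
third summands are $\kappa$-orthogonal to $\aq$, and $\Ld_Z\tilde\psi(a)=0$ for $Z$ in
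either of them. This gives the formula for $\Ld_Z$ at regular points, and hence everywhere.
The formula for $\Rd_Z$ follows because $\Ad(a)$ fixes $\aq$. The last assertion follows
from the invariance of $\tilde\psi$ under $K$ on the left and $(L\cap H)N$ on the right.
\end{proof}

We call $D\subseteq\aq$ \emph{admissible} if it is open and $W_P$-invariant and satisfies
$D-\Gamma\subseteq D$. Replacing $D$ by $W_PD$ changes neither $X(D)$ nor $\Xi_P(D)$. It
therefore suffices to prove Theorem A for admissible sets.

\begin{lemma}\label{lem:cutoff}
Let $D$ be admissible and $Y_0\in D$. There exist a compact set $B\subseteq D$ and a smooth
$W_P$-invariant function $\psi:\aq\to[0,1]$ with bounded gradient such that
$\psi(Y_0)=1$, $\supp\psi\subseteq B-\Gamma$, and $d\psi(Z)\le0$ for all $Z\in\Gamma$.
\end{lemma}

\begin{proof}
Let $B_0$ be a small closed ball around $Y_0$. Convolve the characteristic function of
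$W_PB_0-\Gamma$ with a non-negative radial mollifier of sufficiently small support.
\end{proof}

\subsection{Two polynomial functions}
For $x=gx_0$ put $\sigma_x=\Ad(g)\circ\sigma\circ\Ad(g)^{-1}\in\End(\fg)$. Let $(E_i)$ be a
basis of $\fn$. Using the Hilbert--Schmidt norm, we define
\[
r(x)=\|\sigma_x\|^2,\qquad f(x)=\big|\det\big(\kappa(\sigma_xE_i,E_j)\big)_{i,j}\big| .
\]
The function $r$ is $K$-invariant, and
\begin{equation}\label{eq:r}
r(\exp(Y)x_0)=\tr e^{4\ad Y}\ge1\qquad(Y\in\aq).
\end{equation}
Since $P\cap H=L\cap H$ and $\fg=\fl+\fn+\fh$, the natural map $N\times L/(L\cap H)\to X$ is a
diffeomorphism onto the open set $X^\circ=Px_0$. We have
\begin{equation}\label{eq:f}
f(nlx)=\delta(l)^{-2}f(x),\qquad f(x_0)>0,\qquad f|_{\partial X^\circ}=0 .
\end{equation}
To see the last property, let $x\in\partial X^\circ$. Then $Px$ is not open, so some
non-zero vector is $\kappa$-orthogonal to $\fl+\fn$ and to the fixed space of $\sigma_x$.
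This is an $E\in\fn$ with $\sigma_xE=-E$. Hence $\kappa(\sigma_xE,\fn)=0$ and $f(x)=0$.

\section{Support of a transformed function}\label{sec:easy}

For minimal $P$ the next proposition is a consequence of Van den Ban's convexity theorem
\cite{Ban}. For general $P$ we prove it by a critical point argument of the kind used there.

\begin{prop}\label{prop:convex}
Let $Y,Y_1\in\aq$. If $\exp(Y_1)Nx_0$ meets $K\exp(Y)x_0$, then $Y_1\in W_GY+\Gamma$.
Consequently $E(\Xi_P(D))=X(D)$ for every $D\subseteq\aq$ with $D-\Gamma\subseteq D$.
\end{prop}

\begin{proof}
Suppose that $Y_1$ lies in the complement of $W_GY+\Gamma$, which is an admissible set.
Lemma \ref{lem:cutoff} gives a function $\psi_0$ with $\psi_0(Y_1)=1$ that vanishes on
$W_GY$. For $\epsilon>0$ put $\psi=\psi_0-\epsilon\rho$, and define $F$ on $X^\circ$ by
$F(nlx_0)=\tilde\psi(l)$. By \eqref{eq:f}, $F$ differs from $\frac\epsilon4\log f$ by a
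bounded function, so it tends to $-\infty$ at $\partial X^\circ$. Hence $F$ attains a maximum
on $K\exp(Y)x_0\cap X^\circ$, and this maximum is at least $\psi(Y_1)$. As $F$ is
$L\cap K$-invariant, we may assume that it is attained at a point $x=n\exp(Y')x_0$ with
$n\in N$ and $Y'\in\aq$.

Let $\eta=\nabla\psi(Y')$. The derivative of $F$ at $\exp(Y')x_0$ along $Z\in\fg$ is
$\kappa(Z,\eta)$. Indeed, this holds for $Z\in\fl$ by \eqref{eq:radial}, and both sides vanish
for $Z\in\fn+\Ad(\exp Y')\fh$. By $N$-invariance the derivative at $x$ is
$\kappa(Z,\Ad(n)\eta)$. It vanishes for $Z\in\fk$, so $\Ad(n)\eta\in\fp$. Therefore
$\Ad(n)\eta-\eta\in\fn\cap\fp=\{0\}$. For $\alpha\in\Sigma(P)$ we have
$\alpha(\eta)=d\psi(H_\alpha)<0$, and it follows that $n=e$. Thus $Y'\in W_GY$, and
\[
1-\epsilon\rho(Y_1)\le\max_{w\in W_G}\big(-\epsilon\rho(wY)\big).
\]
For small $\epsilon$ this is a contradiction.

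The first assertion gives $E(\Xi_P(D))\subseteq X(D)$. The reverse inclusion holds because
$gx_0\in E(g\xi_P)$.
\end{proof}

\section{Spaces of functions and distributions}\label{sec:spaces}

Put $\|k\exp(Y)x_0\|=e^{|Y|}$. Let $\Ss_P(X)$ be the space of $\phi\in C^\infty(X)$ such that
\[
\sup_{x\in X(B-\Gamma)}\|x\|^j\,|u\phi(x)|<\infty
\]
for all compact $B\subseteq\aq$, all $j\ge0$ and all $u$ in the enveloping algebra of $\fg$.
We identify distributions with generalized functions, and we define
\[
\Us_P(X)=\{\mu\in\mathscr D'(X):\ \chi*\mu\in\Ss_P(X)\text{ for all }\chi\in C_c^\infty(G)\}.
\]
This space contains the compactly supported distributions. It also contains $\Ss_P(X)$. For
this, apply Lemma \ref{lem:radial} with $P=G$ to smoothed distance functions. It shows that
the elements of a compact subset of $G$ move the polar coordinate in $\aq/W_G$ by a bounded
distance.

\begin{lemma}\label{lem:growth}
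Let $B\subseteq\aq$ be compact. There is a $C>0$ such that for $x=k\exp(Y)nx_0$ with $k\in K$,
$Y\in B-\Gamma$ and $n\in N$, we have $x\in X(B-\Gamma)$ and
\[
e^{|Y|}\le C\|x\|^C,\qquad 1+|\log n|\le C\big(e^{|Y|}r(x)\big)^C,\qquad r(x)\le C\|x\|^C .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:convex}, $x\in K\exp(Y')x_0$ for some $Y'\in Y-\Gamma$. By
\eqref{eq:pointed} we have $c|Y|-C\le-\rho(Y)\le-\rho(Y')\le C|Y'|$. This is the first
estimate. The third follows from \eqref{eq:r}.

For the second, note that
\[
T:=\Ad(n)\Ad(\sigma n)^{-1}=\Ad(k\exp Y)^{-1}\sigma_x\Ad(k\exp Y)\,\sigma .
\]
Decompose $\fg$ into the eigenspaces of $\ad H_\rho$. Then $\Ad(n)$ is block upper unipotent
and $\Ad(\sigma n)^{-1}$ is block lower unipotent. By Gaussian elimination the entries of both
factors are polynomials in those of $T$. Hence so are the coordinates of $\log n$.
\end{proof}

It follows that for $\phi\in\Ss_P(X)$ and all $u$, $j$ and $B$,
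\begin{equation}\label{eq:decay}
|u\phi(k\exp(Y)nx_0)|\le Ce^{-j|Y|}(1+|\log n|)^{-j}\qquad(k\in K,\ Y\in B-\Gamma,\ n\in N).
\end{equation}
So $\Rt\phi$ is defined and smooth. The same estimate justifies all integrations over $N$, and
all differentiations under the integral sign, in Section \ref{sec:main}.

For $\mu\in\Us_P(X)$ we define a generalized function $\Rt\mu$ on $G$ by
\begin{equation}\label{eq:defR}
\langle\Rt\mu,\chi\rangle=\int_N(\check\chi*\mu)(nx_0)\,dn\qquad(\chi\in C_c^\infty(G)),
\end{equation}
where $\check\chi(g)=\chi(g^{-1})$. The integrals over compact subsets of $N$ are continuous in
$\chi$. By the Banach--Steinhaus theorem so is their limit. The result is right
$(L\cap H)N$-invariant, so it lives on $\Xi_P$. It extends the transform on $\Ss_P(X)$, and it
satisfies $\chi*\Rt\mu=\Rt(\chi*\mu)$. Since
$(\check\chi*\mu)(x)=\int_G\chi(g)\mu(gx)\,dg$, we have for every open
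$\Omega\subseteq\Xi_P$
\begin{equation}\label{eq:easy}
\mu|_{E(\Omega)}=0\quad\Longrightarrow\quad\Rt\mu|_\Omega=0 .
\end{equation}
Note that $E(\Omega)$ is open, since it is the image in $X$ of the preimage of $\Omega$ in $G$.

\begin{prop}
Kuit's space $\Vs_P(X)$ is contained in $\Us_P(X)$, and on it \eqref{eq:defR} agrees with the
transform of \cite{Kuit}.
\end{prop}

\begin{proof}
Let $\mu\in\Vs_P(X)$. By the definition in \cite[Section 6.1]{Kuit}, each $\chi*\mu$ is a sum
$\phi_1+\phi_2$ of the following kind. The function $\phi_1$ lies in all $L^p$-Schwartz spaces
with $p>0$. The function $\phi_2$ is smooth and supported in $X(B'+\bigcap_{w\in W_G}w\Gamma)$
for some compact $B'$.

The derivatives of $\phi_1$ decrease faster than every exponential in the semisimple component
of $Y$, and the central component of $Y$ is bounded on $B-\Gamma$. Hence $\phi_1\in\Ss_P(X)$. The
support of $\phi_2$ meets $X(B-\Gamma)$ inside the compact set
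$X\big((W_GB'+\Gamma)\cap(B-\Gamma)\big)$. Hence $\phi_2\in\Ss_P(X)$.

Both transforms commute with convolution, and both are given on $\chi*\mu$ by the integral over
$N$. They therefore agree.
\end{proof}

\section{The support theorem}\label{sec:main}

\subsection{The moment equation}
Let $d\ge0$ and let $\pi$ be the representation $\Ad^{\otimes d}$ on $V=\fg^{\otimes d}$. We
give $\End(V)$ the Hilbert--Schmidt inner product. Let $(X_i)$ and $(X^i)$ be $\kappa$-dual bases
of $\fg$. The tensor $\sum X_i\otimes X^i$ is $\Ad(G)$-invariant. Therefore every smooth
function $\varphi$ on $G$, possibly vector valued, satisfies
\begin{equation}\label{eq:casimir}
\sum_i\pi(X_i)\pi(g)\otimes\Ld_{X^i}\varphi(g)=\sum_i\pi(g)\pi(X_i)\otimes\Rd_{X^i}\varphi(g).
\end{equation}

Let $(\tau,V_\tau)$ be a finite dimensional unitary representation of $K$. Let $\Ss_P(X:\tau)$
be the space of $\Phi\in\Ss_P(X)\otimes V_\tau$ with $\Phi(kx)=\tau(k)\Phi(x)$. To such a $\Phi$
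we attach two functions $L\to\End(V)\otimes V_\tau$:
\[
U(l)=\int_N\pi(ln)\otimes\Phi(lnx_0)\,dn,\qquad U_0(l)=\pi(l)\otimes\Rt\Phi(l\xi_P).
\]
Both satisfy the transformation rule
\begin{equation}\label{eq:equiv}
U(klh)=(\pi\otimes\tau)(k)\,U(l)\,\pi(h)\qquad(k\in L\cap K,\ h\in L\cap H).
\end{equation}
For an orthonormal basis $(S_i)$ of $\fs$ we put
\[
\mathcal DU=\sum_i\big(\pi(S_i)\Ld_{S_i}U-(\Rd_{S_i}U)\pi(S_i)\big).
\]

\begin{lemma}\label{lem:moment}
There is a constant $c_1$ such that $\|\mathcal DU\|\le c_1\|U\|$ on $L_+$.
\end{lemma}

\begin{proof}
Put $F(g)=\pi(g)\otimes\Phi(gx_0)$. Since $\sum\pi(X_i)\pi(X^i)$ commutes with $\pi(G)$,
equation \eqref{eq:casimir} gives
\[
\sum_i\pi(X_i)\Ld_{X^i}F=\sum_i(\Rd_{X^i}F)\pi(X_i).
\]
We choose the bases compatibly with $\fg=\bar\fn\oplus\fl\oplus\fn$, and we integrate over $lN$.
Write $I[F'](l)=\int_NF'(ln)\,dn$. For $Z\in\fn$ we have $I[\Ld_ZF]=I[\Rd_ZF]=0$. For $Z\in\fl$,
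\[
I[\Ld_ZF]=\Ld_ZU,\qquad I[\Rd_ZF]=\Rd_ZU+2\rho(Z)U .
\]
For $Z\in\bar\fn$, both $\theta Z$ and $\sigma Z$ lie in $\fn$, while $Z+\theta Z\in\fk$ and
$Z+\sigma Z\in\fh$. The equivariance of $F$ under $K$ and $H$ then gives
\[
I[\Ld_ZF]=(\pi\otimes\tau)(Z+\theta Z)U,\qquad I[\Rd_ZF]=U\pi(Z+\sigma Z).
\]
Hence, with dual bases $(Y_i)$ and $(Y^i)$ of $\fl$,
\begin{equation}\label{eq:onL}
\sum_i\big(\pi(Y_i)\Ld_{Y^i}U-(\Rd_{Y^i}U)\pi(Y_i)\big)=\mathcal AU,
\end{equation}
where $\mathcal A$ is a fixed endomorphism of $\End(V)\otimes V_\tau$.

The norms $\|U\|$ and $\|\mathcal DU\|$ are bi-invariant under $K_+$. It thus suffices to prove
the estimate at $a=\exp Y$ with $Y\in\aq$. The orthocomplement of $\fs$ in $\fl$ is the sum of
the intersections of $\fl$ with $\fk\cap\fh$, $\fp\cap\fh$ and $\fk\cap\fq$. By \eqref{eq:onL} it
is enough to bound $\Ld_ZU(a)$ and $\Rd_ZU(a)$ by $C|Z|\,\|U(a)\|$, uniformly in $Y$, for $Z$ in
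each of these three spaces.

Formula \eqref{eq:equiv} gives such a bound for $\Ld_Z$ if $Z\in\fl\cap\fk$, and for $\Rd_Z$ if
$Z\in\fl\cap\fh$. Two cases remain. The operator $T=\ad Y$ is symmetric and interchanges
$\fl\cap\fp\cap\fh$ and $\fl\cap\fk\cap\fq$. Put $Z'=(\cosh T)^{-1}Z$ and $Z''=(\tanh T)Z$. Both
have norm at most $|Z|$, and
\[
Z=\Ad(a)Z'-Z''=\Ad(a^{-1})Z'+Z''.
\]
If $Z\in\fp\cap\fh$, then $Z'\in\fh$, $Z''\in\fk$ and $\Ld_ZU(a)=\Rd_{Z'}U(a)-\Ld_{Z''}U(a)$. If
$Z\in\fk\cap\fq$, then $Z'\in\fk$, $Z''\in\fh$ and $\Rd_ZU(a)=\Ld_{Z'}U(a)+\Rd_{Z''}U(a)$. This
gives the two remaining bounds.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{prop:energy}
Let $D$ be admissible and $\Phi\in\Ss_P(X:\tau)$. Assume that there is a constant $c$ with
$\|U_0\|\le c\|U-U_0\|$ on $\exp D$. Then $U=U_0=0$ on $\exp D$.
\end{prop}

\begin{proof}
Let $Y_0\in D$ and take $\psi$ and $B$ from Lemma \ref{lem:cutoff}. For $t>0$ put
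$w=\psi e^{-t\rho}$. Left and right multiplication by $\pi(S_i)$ are self-adjoint. Therefore
\[
2\operatorname{Re}\langle\mathcal DU,U\rangle
=\sum_i\big(\Ld_{S_i}\langle\pi(S_i)U,U\rangle-\Rd_{S_i}\langle U\pi(S_i),U\rangle\big).
\]
We multiply by $\tilde w$ and integrate by parts over the unimodular group $L_+$. This gives
\begin{equation}\label{eq:parts}
\int_{L_+}2\operatorname{Re}\langle\mathcal DU,U\rangle\,\tilde w=-\int_{L_+}Q,
\end{equation}
where
\[
Q=\sum_i\big(\Ld_{S_i}\tilde w\,\langle\pi(S_i)U,U\rangle
-\Rd_{S_i}\tilde w\,\langle U\pi(S_i),U\rangle\big).
\]
To justify \eqref{eq:parts}, note that $U(\exp Y)$ decreases faster than every exponential on
$B-\Gamma$, by \eqref{eq:decay}. The functions $w$ and $\nabla w$, and the density of Haar
measure in polar coordinates, grow at most exponentially. We may therefore insert compactly
supported radial cutoff functions with uniformly bounded gradients and pass to the limit, using
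\eqref{eq:radial} and Lemma \ref{lem:moment}.

The function $Q$ is bi-invariant under $K_+$. At $a=\exp Y$, formula \eqref{eq:radial} gives
\[
Q(a)=\big\langle[\pi(\nabla w(Y)),U(a)],U(a)\big\rangle .
\]
Decompose $U(a)=\sum_\gamma U_\gamma(a)$ according to the weights of $\aq$ on $\End(V)$. This
decomposition is orthogonal. The weights occurring in $\pi(n)-1$ are non-empty sums of elements
of $\Sigma(P)$. Hence the component of weight $0$ is the function $U_0(a)$ defined above, and
every other weight that occurs satisfies $H_\gamma\in\Gamma$ and $\rho(H_\gamma)\ge c_2$. Here
$c_2=\min_{\alpha\in\Sigma(P)}\rho(H_\alpha)>0$ (if $P=G$, take $c_2=1$). For these weights
$dw(H_\gamma)\le-tc_2w$. Thus
\[
Q(a)=\sum_\gamma dw(H_\gamma)\|U_\gamma(a)\|^2\le-tc_2\,w(Y)\,\|U(a)-U_0(a)\|^2 .
\]
Combining this with \eqref{eq:parts}, Lemma \ref{lem:moment} and the hypothesis, we obtain
\[
tc_2\int_{L_+}\|U-U_0\|^2\tilde w\le2c_1\int_{L_+}\|U\|^2\tilde w
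\le2c_1(1+c)^2\int_{L_+}\|U-U_0\|^2\tilde w .
\]
The integrals are finite, and the constants do not depend on $t$. For large $t$ we conclude that
$U=U_0$ wherever $\tilde w>0$, in particular at $\exp Y_0$. By the hypothesis both vanish there.
\end{proof}

\subsection{The support theorem for functions}

\begin{prop}\label{prop:functions}
Let $D$ be admissible and $\phi\in\Ss_P(X)$. If $\Rt\phi$ vanishes on $\Xi_P(D)$, then $\phi$
vanishes on $X(D)$.
\end{prop}

\begin{proof}
The $K$-isotypic components of $\phi$ satisfy the same hypotheses, so we may assume that $\phi$
is $K$-finite. Put $\Phi(x)(k)=\phi(kx)$. Then $\Phi\in\Ss_P(X:\tau)$, where $\tau$ is a finite
dimensional subrepresentation of the right regular representation of $K$. Moreover $\Phi$ belongs
to
\[
\mathcal N=\{\Psi\in\Ss_P(X:\tau):\ \Rt\Psi(a\xi_P)=0\text{ for all }a\in\exp D\}.
\]
We must show that $\Phi(ax_0)=0$ for $a\in\exp D$. Let $\mathcal P$ be the algebra of functions on
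$N$ spanned by the matrix coefficients of all the $\Ad^{\otimes d}$. It consists of polynomials in
$\log n$, contains the constants and separates points.

\emph{Step 1: moments vanish.} If $\Psi\in\mathcal N$, then the associated function $U_0$ is zero
on $\exp D$, for every $d$. Proposition \ref{prop:energy} gives $U=0$ on $\exp D$. Hence
\begin{equation}\label{eq:moments}
\int_Np(n)\Psi(anx_0)\,dn=0\qquad(p\in\mathcal P,\ a\in\exp D).
\end{equation}

\emph{Step 2: if $\Psi\in\mathcal N$, then $\Psi/r\in\mathcal N$.} The function $r$ is
$K$-invariant and at least $1$, and each of its derivatives is bounded by a power of $\|x\|$. Thus
$\Psi'=\Psi/r$ lies in $\Ss_P(X:\tau)$. Take $d=4$ and let $U$ and $U_0$ be attached to $\Psi'$.

The entries of $\Ad(g)^{-1}$ are linear in those of $\Ad(g)$, because $\kappa$ is invariant. So
$r(gx_0)$ is a homogeneous quartic polynomial in the entries of $\Ad(g)$. That is,
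$r(gx_0)=\ell(\pi(g))$ for a linear functional $\ell$ on $\End(V)$. For $a\in\exp D$ we get
\[
0=\Rt\Psi(a\xi_P)=(\ell\otimes1)U(a)
=r(ax_0)\,\Rt\Psi'(a\xi_P)+(\ell\otimes1)\big(U(a)-U_0(a)\big).
\]
By \eqref{eq:r}, the operator norm of $\pi(a)$ satisfies
$\|\Ad(a)\|_{\mathrm{op}}^4\le r(ax_0)$. Therefore
\[
\|U_0(a)\|\le C\,r(ax_0)\,\|\Rt\Psi'(a\xi_P)\|\le C'\|U(a)-U_0(a)\|,
\]
with constants independent of $a$. Proposition \ref{prop:energy} now gives $U_0=0$ on $\exp D$.
This means that $\Psi'\in\mathcal N$.

\emph{Step 3: conclusion.} Fix $a\in\exp D$ and put $r_a(n)=r(anx_0)$. By Steps 1 and 2, the
integrable function $n\mapsto\Phi(anx_0)$ is orthogonal to $p\,r_a^{-j}$ for all $p\in\mathcal P$
and $j\ge0$. These functions span a real algebra. Let $\mathcal B$ be its intersection with
$C_0(N)$. By Lemma \ref{lem:growth}, for each $p$ we have $p\,r_a^{-j}\in\mathcal B$ once $j$ is
large. Hence $\mathcal B$ separates points and vanishes nowhere. By the Stone--Weierstrass theorem
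it is dense in $C_0(N)$. So $\Phi(anx_0)=0$ for all $n\in N$.
\end{proof}

\subsection{The support theorem for distributions}

\begin{proof}[Proof of Theorem A]
We may assume that $D$ is admissible. If $\mu$ vanishes on $X(D)$, then $\Rt\mu$ vanishes on
$\Xi_P(D)$ by Proposition \ref{prop:convex} and \eqref{eq:easy}.

Conversely, assume that $\Rt\mu$ vanishes on $\Xi_P(D)$. Let $Y_0\in D$ and take $\psi$ from Lemma
\ref{lem:cutoff}. The set $D'=\{\psi>1/2\}$ is admissible and contains $Y_0$. By the last assertion
of Lemma \ref{lem:radial}, there is a neighborhood $\mathcal O$ of $e$ in $G$ with
$\mathcal O^{-1}\Xi_P(D')\subseteq\Xi_P(D)$. For $\chi\in C_c^\infty(\mathcal O)$, the function
$\Rt(\chi*\mu)=\chi*\Rt\mu$ then vanishes on $\Xi_P(D')$. By Proposition \ref{prop:functions},
$\chi*\mu$ vanishes on the open set $X(D')$. Letting $\chi$ run through an approximate identity, we
see that $\mu$ vanishes on $X(D')$. These sets cover $X(D)$.
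\end{proof}

\begin{cor}
Formula \eqref{eq:exact} holds, and $\Rt_P$ is injective on $\Us_P(X)$.
\end{cor}

\begin{proof}
Let $C\subseteq\aq$ be closed with $C+\Gamma\subseteq C$. Theorem A for $D=\aq\setminus C$ says that
$s(\mu)\subseteq C$ if and only if $s(\Rt\mu)\subseteq C$. Take for $C$ either side of
\eqref{eq:exact}. For injectivity take $C=\emptyset$.
\end{proof}

\section{A local support theorem for the horospherical transform}\label{sec:local}

\subsection{Real spherical spaces}
In this section we are in one of the following two cases.

In the \emph{symmetric case}, $X$ is as before and $P$ is a minimal $\sigma\circ\theta$-stable
parabolic subgroup.

In the \emph{spherical case}, $G$ is an open subgroup of the group of real points of a connected
reductive algebraic group, and $X=G/H$ is quasi-affine with $H$ algebraic. A minimal parabolic
subgroup $P_m=MAN_m$ has an open orbit in $X$, and we fix one such orbit $X^\circ$. We choose a
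Cartan involution $\theta$ stabilizing $A$, and a form $\kappa$ as before, without reference to
$\sigma$. The local structure theorem \cite{KKS}, in the form \cite[Proposition 3.1]{KS}, gives a
parabolic subgroup $P=LN\supseteq P_m$ with $A\subseteq L$ and a point $x_0\in X^\circ$. We take $H$
to be the stabilizer of $x_0$.

In both cases the following hold. The first is the content of the local structure theorem.
\begin{itemize}
\item[(a)] The map $N\times L/(L\cap H)\to X$ is a diffeomorphism onto the open set $X^\circ=Px_0$.
The sum $\fl_{\mathrm{nc}}$ of the noncompact simple ideals of $\fl$ lies in $\fh$.
\item[(b)] There is a $\kappa$-orthogonal decomposition into ideals
$\fl=\fa_P\oplus\fc\oplus\fl_{\mathrm{nc}}$, with $\fc\subseteq\fk$. Here $A_P=\exp\fa_P$ is the split
component of $P$, and it is central in $L$.
\end{itemize}
The group $A_P$ acts from the right on $\Xi_P=G/(L\cap H)N$. In this section, weights are weights of
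$\fa_P$, and $H_\gamma\in\fa_P$ is the vector dual to $\gamma$. The cone $\Gamma=\Gamma_P$ is spanned by
the $H_\gamma$ for the weights $\gamma$ in $\fn$. In the symmetric case this cone projects along
$\fa_P\cap\fh$ onto the cone in $\aq$ used before. As $\fa_P\cap\fh$ acts trivially on $\Xi_P$, the two
cones act in the same way.

\begin{lemma}\label{lem:f}
There exist a continuous function $f\ge0$ on $X$ and $\lambda\in\fa_P^*$ with the following properties.
The function $f$ is positive on $X^\circ$ and zero on $\partial X^\circ$. It satisfies
$f(nax)=a^{-\lambda}f(x)$ for $n\in N$ and $a\in A_P$. Finally, $\lambda(H_\gamma)>0$ for every weight
$\gamma$ in $\fn$.
\end{lemma}

\begin{proof}
In the symmetric case use \eqref{eq:f}, with $\lambda=4\rho$.

In the spherical case, let $h\ne0$ be a regular function on $X$ with $h(anx)=a^{-\nu}h(x)$ for $a\in A$
and $n\in N_m$. Then $\nu$ is dominant. The function $f_h(x)=\int_M|h(mx)|^2dm$ satisfies
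$f_h(manx)=a^{-2\nu}f_h(x)$. It is positive on $X^\circ$, because $X^\circ$ is Zariski dense.

By \cite[Remark 3.2(ii)]{KS} there is an irreducible finite dimensional $H$-spherical representation
whose lowest weight is orthogonal to no root of $\fa$ in $\fn$. A matrix coefficient of it gives a
function $h_1$ as above, with $\nu_1$ strictly positive on the corresponding coroots. Next, the
non-open $P_m$-orbits form a proper Zariski closed subset of $X$. Its ideal is non-zero and
$P_m$-stable, so it contains an $AN_m$-eigenvector $h_2$.

Take $f=f_{h_1}f_{h_2}$. Its weight $2\nu_1+2\nu_2$ vanishes on
$\fa\cap\fl_{\mathrm{nc}}\subseteq\fh$, which is the orthocomplement of $\fa_P$ in $\fa$. So its
restriction $\lambda$ to $\fa_P$ has the required positivity.
\end{proof}

The orbit $Nx_0$ is closed in $X^\circ$, and $f$ is a positive constant on it. It is therefore closed in
$X$. Hence \eqref{eq:defR} defines $\Rt\mu$ for every compactly supported generalized function $\mu$ on
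$X$, and \eqref{eq:easy} remains true. If $\delta$ is non-trivial on $L\cap H$, then $\Rt\mu$ is a
generalized section of a line bundle over $\Xi_P$. This does not affect statements about its support.

\subsection{The local support theorem}

\begin{proof}[Proof of Theorem B]
One implication is \eqref{eq:easy}. For the other, assume that $\Rt\mu$ vanishes on $\Omega$. Let
$\tilde\Omega$ be the preimage of $\Omega$ in $G$.

\emph{Step 1: reduction to smooth functions.} Given $g_0\in\tilde\Omega$, choose an open neighborhood
$\mathcal O$ of $e$ with $\mathcal O^{-1}\mathcal Og_0\subseteq\tilde\Omega$. For
$\chi\in C_c^\infty(\mathcal O)$, the transform of $\chi*\mu$ vanishes on the open set
$\mathcal Og_0\xi_P\exp(-\Gamma)$, which is stable under $\exp(-\Gamma)$. The theorem for $\chi*\mu$ then
gives $\chi*\mu=0$ on $\mathcal Og_0x_0$, and hence $\mu=0$ there. So we may assume that
$\mu=\phi\in C_c^\infty(X)$.

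\emph{Step 2: the moment equation.} Let $\pi=\Ad^{\otimes d}$ and $\varphi(g)=\phi(gx_0)$. For $g\in G$ and
$Z\in\fg$ put
\[
m(g)=\int_N\pi(n)\varphi(gn)\,dn,\qquad J_Z(g)=\int_N\pi(n)\Rd_Z\varphi(gn)\,dn .
\]
The integrands have compact support, locally uniformly in $g$. Changes of variables in $N$ give
\begin{align*}
&J_Z=0&&(Z\in\fh),\\
&J_Z=-m\pi(Z),\qquad \Rd_Zm=-\pi(Z)m&&(Z\in\fn),\\
&J_Z=\Rd_Zm+[\pi(Z),m]+2\rho(Z)m&&(Z\in\fl).
\end{align*}
Apply \eqref{eq:casimir} to $\varphi(g\,\cdot)$ at $n$, and integrate over $N$. The result is
\[
\sum_i\pi(X_i)\Rd_{X^i}m=\sum_iJ_{X^i}\pi(X_i).
\]
Choose dual bases $(Y_i)$ and $(Y^i)$ of $\fl$, a basis $(E_j)$ of $\fn$ consisting of weight vectors, and
the dual basis $(F_j)$ of $\bar\fn$. Since $\fg=\fl+\fn+\fh$, there are $F_j'\in\fl+\fn$ with
$F_j-F_j'\in\fh$. The equation becomes
\begin{equation}\label{eq:local}
\sum_i[\pi(Y_i),\Rd_{Y^i}m]=\mathcal A_0m+\sum_j\big(J_{F_j'}\pi(E_j)-\pi(E_j)\Rd_{F_j}m\big),
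\end{equation}
where $\mathcal A_0$ is a constant endomorphism of $\End(V)$ that preserves the weight spaces.

Decompose $m=\sum m_\gamma$ into weight components. Each $\gamma$ that occurs is a sum of weights in $\fn$,
and $m_0=\Rt\phi\cdot\mathrm{id}$. We claim that all $m_\gamma$ vanish on $\tilde\Omega$. We use induction
on $\lambda(H_\gamma)$, the case $\gamma=0$ being the hypothesis.

Let $\gamma\neq0$. The $\gamma$-component of the last sum in \eqref{eq:local} involves only the
$m_{\gamma'}$ with $\lambda(H_{\gamma'})<\lambda(H_\gamma)$ and their derivatives. So it vanishes on
$\tilde\Omega$. On the left-hand side we use the decomposition (b). For $Z\in\fl_{\mathrm{nc}}$ we have
$J_Z=0$, so $\Rd_Zm_\gamma$ is a constant linear function of $m_\gamma$. The terms from $\fa_P$ add up to
$\Rd_{H_\gamma}m_\gamma$. With an orthonormal basis $(C_i)$ of $\fc$ we thus obtain
\begin{equation}\label{eq:system}
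\Rd_{H_\gamma}m_\gamma-\sum_i[\pi(C_i),\Rd_{C_i}m_\gamma]=\mathcal A_\gamma m_\gamma
\qquad\text{on }\tilde\Omega,
\end{equation}
for a constant endomorphism $\mathcal A_\gamma$ of the weight space $\End(V)_\gamma$.

\emph{Step 3: Holmgren's theorem.} Fix $g\in\tilde\Omega$. Let $y\mapsto c(y)$ be an analytic chart of the
group $\exp\fc$, defined near $\{|y|\le1\}$, with $c(0)=e$. Put
\[
u(y,t)=m_\gamma\big(g\,c(y)\exp(-tH_\gamma)\big).
\]
We take the image of the chart, and $\epsilon>0$, so small that the argument lies in $\tilde\Omega$ for all
$t>-\epsilon$. This is possible because $H_\gamma\in\Gamma$.

By \eqref{eq:system}, $u$ solves a square first order system with analytic coefficients. Up to sign, its
principal symbol at a real covector is $\eta_0+[\pi(C),\cdot\,]$. Here $\eta_0$ is the $dt$-component and
$C\in\fc$. The second term is skew-symmetric. Hence every covector with $\eta_0\ne0$ is non-characteristic.

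On $\exp(-tH_\gamma)Nx_0$ the function $f$ equals $e^{t\lambda(H_\gamma)}f(x_0)$, and $f$ is bounded on compact
sets. Hence there is a $T>0$ such that $u(y,t)=0$ for $|y|\le1$ and $t\ge T$.

Suppose that $u(0,0)\ne0$. The function $t-(T+1)|y|^2$ attains a non-negative maximum on
$\supp u\cap\{|y|\le1,\ t\ge0\}$, necessarily at a point with $|y|<1$. Near this point $u$ vanishes on one side
of a non-characteristic analytic hypersurface. By Holmgren's theorem for systems \cite{John}, $u$ vanishes in a
neighborhood of the point. This is a contradiction. Thus $m_\gamma(g)=0$, and the claim follows.

\emph{Step 4: conclusion.} For $g\in\tilde\Omega$, the compactly supported function $n\mapsto\phi(gnx_0)$ is
orthogonal to the matrix coefficients of all $\Ad^{\otimes d}$. These span a unital algebra that separates the
points of $N$. By the Stone--Weierstrass theorem, $\phi$ vanishes on $gNx_0$.
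\end{proof}

Theorem B also holds for the distributions in Kuit's theorem, whose support need not be compact.

\begin{cor}\label{cor:combined}
In the symmetric case, let $\mu\in\Us_P(X)$ and assume that $\supp\Rt\mu\subseteq\Xi_P(B+\Gamma)$ for some
compact $B\subseteq\aq$. Then the conclusion of Theorem B holds for $\mu$.
\end{cor}

\begin{proof}
Let $\Rt\mu$ vanish on $\Omega$. Let $B'\subseteq\aq$ be an open ball and put
$\Omega'=\Omega\cap\Xi_P(B'-\Gamma)$. This set is open and stable under $\exp(-\Gamma)$. By Proposition
\ref{prop:convex}, $E(\Omega')\subseteq X(B'-\Gamma)$.

By Theorem A we have $s(\mu)\subseteq B+\Gamma$. So $\supp\mu$ meets $X(\overline{B'}-\Gamma)$ in a compact
set. Let $\chi\in C_c^\infty(X)$ equal $1$ near this set. Then $\chi\mu=\mu$ on $E(\Omega')$, and
\eqref{eq:easy} gives $\Rt(\chi\mu)=\Rt\mu=0$ on $\Omega'$. By Theorem B, $\mu$ vanishes on $E(\Omega')$. As
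$B'$ grows, these sets exhaust $E(\Omega)$. The converse is \eqref{eq:easy}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We return to reductive symmetric spaces and take $P$ minimal.

\subsection{The cone and the rate of decay}

\begin{prop}\label{prop:cone}
Let $\Gamma'\subseteq\Gamma$ be a closed convex cone. If \eqref{eq:exact} holds with $\Gamma'$ in place of
$\Gamma$ for all compactly supported measures, then $\Gamma'=\Gamma$.
\end{prop}

\begin{proof}
Choose $Y$ with $\alpha(Y)<0$ for all $\alpha\in\Sigma(P)$. Let $\mu$ be the $K$-invariant probability measure
on $K\exp(Y)x_0$, so that $s(\mu)=W_GY$. By positivity, $\supp\Rt\mu$ contains every $\xi$ for which $E(\xi)$
meets $\supp\mu$. Van den Ban's convexity theorem \cite[Theorem 1.1]{Ban} then shows that
\[
s(\Rt\mu)\supseteq\conv(W_GY)+\sum_{\alpha}\R_{\ge0}H_\alpha .
\]
The sum runs over those $\alpha\in\Sigma(P)$ for which $\sigma\theta$ has the eigenvalue $-1$ on $\fg_\alpha$.
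For each remaining root, the corresponding reflection belongs to $W_G$.

So for every $\alpha\in\Sigma(P)$ and small $t>0$ we have $Y+tH_\alpha\in s(\Rt\mu)\subseteq W_GY+\Gamma'$.
Now $\rho(wY)>\rho(Y)$ for $w\ne1$, and $\rho\ge0$ on $\Gamma'$. For small $t$ this forces
$Y+tH_\alpha\in Y+\Gamma'$. Hence $H_\alpha\in\Gamma'$.
\end{proof}

Rapid decay cannot in general be weakened to a fixed exponential rate. Indeed, let $X$ be noncompact with
$\operatorname{rank}G/H=\operatorname{rank}K/(K\cap H)$. Kuit \cite[Section 6.3]{Kuit} shows that $\Rt$ is then
injective on none of the $L^p$-Schwartz spaces with $0<p<1$.

\subsection{Failure of the local theorem for rapidly decreasing functions}
Let $G=\mathrm{SL}(2,\R)\times\mathrm{SL}(2,\R)$ act on $X=\mathrm{SL}(2,\R)$ by
$(g_1,g_2)x=g_1xg_2^{-1}$. Let $P$ be the product of the lower and the upper triangular subgroups. Let $\Omega$
be the set of points $(k_1b,k_2)\xi_P$, where $b$ is diagonal and $k_1,k_2$ are rotations through angles of
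absolute value less than $\pi/8$. This set is open and stable under all of $A_P$. Moreover, $e\in E(\Omega)$.

\begin{prop}\label{prop:counter}
There is a $\phi\in C^\infty(X)$, rapidly decreasing on all of $X$ together with all its derivatives, such that
$\Rt\phi$ vanishes on $\Omega$ and $\phi(e)\ne0$.
\end{prop}

\begin{proof}
We use polar coordinates $(\varrho,\vartheta)$ on $\R^2$. Let $\mathcal Z$ be the span of the functions
$h(\varrho)\chi(\vartheta)$ with $h$ and $\chi$ smooth and $h$ subject to two conditions. All derivatives of $h$
are $O(\varrho^j)$ on $(0,\infty)$, and $\int_0^\infty h(\varrho)\varrho^j\,d\varrho=0$, for every $j\in\Z$. The
space $\mathcal Z$ consists of Schwartz functions. It is stable under rotations, differentiation and
multiplication by polynomials. Its elements integrate to zero over each line through the origin.

Stieltjes' function $h(\varrho)=e^{-(\log\varrho)^2}\sin(2\pi\log\varrho)$ satisfies both conditions, because
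\[
\int_\R e^{-s^2+js}\sin(2\pi s)\,ds=\sqrt\pi\,e^{j^2/4-\pi^2}\sin(\pi j).
\]
Take this $h$ and a real $\chi\ne0$ supported in $|\vartheta-\pi/4|\le\pi/16$. Put $F=h\chi$ and
\[
\phi(x)=\int_{\R^2}F(xv)F(v)\,dv .
\]
Then $\phi(e)>0$.

Each derivative of $\phi$ is a finite sum of functions $\int F'(xv)F''(v)\,dv$ with $F',F''\in\mathcal Z$. At
$x=k\operatorname{diag}(\epsilon^{-1},\epsilon)k'$, with rotations $k$ and $k'$, such a function equals
\[
\epsilon\int_{\R^2}F'_k(v_1,\epsilon v_2)\,F''_{k'}(\epsilon v_1,v_2)\,dv ,
\]
where $F'_k$ and $F''_{k'}$ are rotated copies of $F'$ and $F''$. The integral is smooth in $(\epsilon,k,k')$ up to
$\epsilon=0$. Its Taylor coefficients at $\epsilon=0$ are sums of products, each containing a factor
$\int v_1^i\,\partial_2^jF'_k(v_1,0)\,dv_1=0$. So it is $O(\epsilon^j)$ for all $j$, uniformly in $k$ and $k'$. Thus
$\phi$ is rapidly decreasing.

Let $\xi=(k_1b,k_2)\xi_P\in\Omega$, and put $F_1=F(k_1b\,\cdot)$ and $F_2=F(k_2\,\cdot)$. These functions are
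supported in closed sectors that meet the coordinate axes only at $0$. Hence the following integrals converge
absolutely:
\[
\Rt\phi(\xi)=\int_\R\int_\R\int_{\R^2}F_1(v_1,v_2+sv_1)\,F_2(v_1-tv_2,v_2)\,dv\,ds\,dt
=\int_{\R^2}\frac{F_1(v)}{|v_1|}\,dv\int_{\R^2}\frac{F_2(v)}{|v_2|}\,dv .
\]
The last factor is a multiple of $\int_0^\infty h(\varrho)\,d\varrho$, which is zero.
\end{proof}

So $K$-invariance cannot be dropped from Theorem A. Nor can compact support in Theorem B, or the support
hypothesis in Corollary \ref{cor:combined}, be replaced by rapid decay alone.

\begin{rem}
We do not know whether Theorem A, with rapid decay in place of compact support, extends to all real spherical
spaces. The proof of Lemma \ref{lem:moment} uses that $\bar\fn\subseteq\fn+\fh$. Without this inclusion, the
$\fl$-components of the $F_j'$ in \eqref{eq:local} contribute first order terms that the energy estimate does not
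control.
\end{rem}

\end{document}
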